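\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}

\title[Global Lipschitz continuity with borderline sources]{Global Lipschitz continuity\\ for degenerate problems with borderline sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimizers of $\int[F(\nabla u)+f\,u]$ on a convex set $\Omega\subset\R^N$, $N\ge2$, with a boundary datum satisfying the bounded slope condition. We show that they are Lipschitz up to the boundary whenever $f$ belongs to the Lorentz space $L^{N,1}$ and the modulus of convexity of $F$ is not integrable at infinity. Both conditions are optimal, and no upper bound on $F$ or on its Hessian is needed. For $f\in L^q$ with $q>N$, convexity of $F$ across one family of convex hypersurfaces is enough. This covers orthotropic Lagrangians with arbitrary exponents.
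\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Aim of the paper}
Let $\Omega\subset\R^N$, $N\ge 2$, be a bounded convex open set containing the origin. A model for the problems treated here is
\[
\min_{u\in W^{1,1}_0(\Omega)}\int_\Omega\Big[|\nabla u|\,\log(1+|\nabla u|)+e^{|u_{x_1}|}+|x|^{-1/2}\,u\Big]\,dx.
\]
The Lagrangian is not differentiable, it grows exponentially in one direction and almost linearly in the others, and the source is unbounded. We will see that the solution is nevertheless Lipschitz continuous. More generally, given a convex function $F:\R^N\to\R$, we look for the weakest conditions on the convexity of $F$ and on the integrability of $f$ which force the solutions of
\begin{equation}\tag{$P$}\label{P}
\min\left\{\mathcal F(u):=\int_\Omega\Big[F(\nabla u)+f\,u\Big]\,dx\,:\,u-\varphi\in W^{1,1}_0(\Omega)\right\}
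\end{equation}
to be Lipschitz on $\overline\Omega$, when nothing is assumed on $F$ from above.

\subsection{The bounded slope condition and the source term}
The datum $\varphi$ satisfies the {\it bounded slope condition of rank $K$} if to each $y\in\partial\Omega$ one can associate two vectors $\zeta^\pm_y$ with $|\zeta_y^\pm|\le K$ and
\begin{equation}\label{BSC}
\varphi(y)+\langle\zeta_y^-,x-y\rangle\le\varphi(x)\le\varphi(y)+\langle\zeta^+_y,x-y\rangle,\qquad x\in\partial\Omega.
\end{equation}
For $f\equiv0$, this gives a $K$-Lipschitz solution for every convex $F$, by the Hilbert--Haar theory (see \cite{Mi}). A source term has to be balanced by some quantitative convexity of $F$, as Stampacchia did in \cite{St}. Our starting point is the following theorem of Bousquet and Brasco \cite{BB}. Suppose that
\begin{equation}\label{BBuc}
F(\theta z+(1-\theta)z')\le\theta F(z)+(1-\theta)F(z')-\frac{\theta(1-\theta)}2\,\Phi(|z|+|z'|)\,|z-z'|^2
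\end{equation}
for all $\theta\in[0,1]$ and all segments $[z,z']$ outside some ball $B_R$, with $\Phi$ positive and continuous. If $\varphi$ satisfies the bounded slope condition and
\begin{equation}\label{BBhyp}
\lim_{t\to+\infty}t\,\Phi(t)=+\infty\qquad\mbox{and}\qquad f\in L^\infty(\Omega),
\end{equation}
then all the solutions of \eqref{P} are Lipschitz. We will replace both conditions in \eqref{BBhyp} by optimal ones.

\subsection{Main results}
We measure the convexity of $F$ as follows.

\begin{definition}
Let $F:\R^N\to\R$ be convex and $t>0$. We denote by $\Phi_F(t)$ the largest $\mu\ge0$ such that
\[
D^2F\ge\mu\,\Id\qquad\mbox{in the annulus }\{t/2<|z|<2\,t\},
\]
in the sense of distributions. The inequality means that $F-\mu|z|^2/2$ is convex on each segment contained in this annulus.
\end{definition}

The function $\Phi_F$ is locally bounded and upper semicontinuous on $(0,+\infty)$, and it may vanish on large sets. We write $f^*$ for the decreasing rearrangement of $|f|$. The Lorentz space $L^{N,1}(\Omega)$ is defined by the norm
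\[
\|f\|_{L^{N,1}(\Omega)}=\int_0^{|\Omega|}s^{\frac1N-1}f^*(s)\,ds,
\]
and $L^q(\Omega)\subset L^{N,1}(\Omega)\subset L^N(\Omega)$ for all $q>N$.

\begin{main}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded convex open set, and let $\varphi:\R^N\to\R$ be a Lipschitz function satisfying the bounded slope condition of rank $K>0$ on $\partial\Omega$. Let $F:\R^N\to\R$ be convex with
\begin{equation}\label{div}
\int_1^{+\infty}\Phi_F(t)\,dt=+\infty,
\end{equation}
and let $f\in L^{N,1}(\Omega)$. Then \eqref{P} has a solution, every solution $u$ is Lipschitz on $\overline\Omega$, and
\begin{equation}\label{est}
\int_K^{\max\{K,\,\|\nabla u\|_{L^\infty(\Omega)}\}}\Phi_F(t)\,dt\le C_0\,\|f\|_{L^{N,1}(\Omega)}.
\end{equation}
Here $C_0$ is an absolute constant; one can take $C_0=1728$. All the conclusions remain true if \eqref{div} is weakened to
\begin{equation}\label{small}
\int_K^{+\infty}\Phi_F(t)\,dt>C_0\,\|f\|_{L^{N,1}(\Omega)}.
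\end{equation}
\end{main}

\begin{oss}
Under \eqref{BBuc} we have $\Phi_F(t)\ge\min_{[t,4t]}\Phi$ for $t\ge2R$, so the Main Theorem contains the result of \cite{BB}. More generally, \eqref{div} holds if $D^2F\ge\gamma(|z|)\,\Id$ outside a ball, with $\gamma$ nonincreasing and not integrable at infinity. This includes $(|z|-\delta)_+\log(1+|z|)$, which is explicitly left out in \cite{BB}, and slower growths such as $|z|\log\log|z|$. Condition \eqref{div} is preserved when any convex function is added to $F$, and it allows $F$ to degenerate on infinitely many annuli. Condition \eqref{small} also applies to Lagrangians with linear growth.
\end{oss}

\begin{oss}[Optimality]
In Appendix \ref{sec:A} we check that $L^{N,1}$ cannot be enlarged among rearrangement invariant classes, and that no integrable nonincreasing lower bound on $\Phi_F$ can replace \eqref{div}. We also construct a convex $F$ with
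\[
0\le F(z)-\frac{|z|^2}{2}\le\frac18
\]
for which Lipschitz regularity fails with $\varphi=0$ and a source belonging to every $L^q$, $q<\infty$. Thus, for unbounded sources, growth conditions are no substitute for quantitative convexity. We do not know whether the annuli in the definition of $\Phi_F$ can be shrunk to spheres. For monotone lower bounds on $D^2F$, this would not change condition \eqref{div}.
\end{oss}

If $f$ is slightly more integrable, a lower bound of rank one on $D^2F$ is sufficient.

\begin{teo}\label{teo:rankone}
Let $\Omega$ and $\varphi$ be as in the Main Theorem, and let $F,H:\R^N\to\R$ be convex, with $H(z)\ge|z|$. Suppose that for some $R>0$
\begin{equation}\label{rankone}
D^2F\ge\gamma(H)\,\nabla H\otimes\nabla H\qquad\mbox{in }\{H>R\},
\end{equation}
in the sense of distributions, where $\gamma:(0,+\infty)\to(0,+\infty)$ is continuous, nonincreasing and $\int_1^{+\infty}\gamma\,dt=+\infty$. If $f\in L^q(\Omega)$ for some $q>N$, then \eqref{P} has a solution and every solution is Lipschitz on $\overline\Omega$.
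\end{teo}

\begin{oss}
Condition \eqref{rankone} holds with $\gamma(t)=c'/t$ whenever $F-c\,H^p$ is convex for some $c>0$ and $p>1$. An example is the orthotropic Lagrangian
\[
F(z)=\sum_{i=1}^N|z_i|^{p_i},\qquad 1<p_1\le\dots\le p_N,
\]
with no restriction on the exponents, which is the other example left out in \cite{BB}. Here we take $p=p_1$ and $H=\sqrt N\,(1+F)^{1/p}$. This function is convex, being a multiple of the $\ell^p$ norm of a vector of nonnegative convex functions.
\end{oss}

\subsection{Steps of the proof}
By approximation, it is enough to prove an a priori estimate for smooth $F$ and bounded $f$. We join the solution $u_0$ with zero source to the solution $u$ by a finite chain $u_0,u_1,u_2,\dots$ of solutions with the same boundary values. The source of $u_k$ is bounded by a constant $\lambda_k$, the functions $u_k$ and $u_{k-1}$ {\it coincide} outside a set of measure at most $r_k^N$, and $\sum_k\lambda_kr_k$ is controlled by $\|f\|_{L^{N,1}}$.

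We then show that the slope, measured through a primitive of the modulus of convexity, increases by at most $C\lambda_kr_k$ from $u_{k-1}$ to $u_k$. Here ``slope'' refers both to the gradient and to the affine functions which support the graph along $\partial\Omega$. When the slope increases by a large factor, we use a maximum principle in two points, in which the level of the gradient is an additional variable. When it increases by a small factor, we use a level set argument which only sees the convexity of $F$ between the old slope and the new one. In this way the degenerate region produces no error term, and the increments can be summed.

In the limit we obtain a Lipschitz function together with a bounded vector field solving the Euler--Lagrange equation. This proves minimality in $W^{1,1}$ directly.

\subsection{Comparison with previous results}
The closest result is that of \cite{BB}, recalled above. Fiaschi and Treu \cite{FT} and Giannetti and Treu \cite{GT1} obtain Lipschitz minimizers under the bounded slope condition for other degenerate Lagrangians, with structural conditions on the lower order term. Local Lipschitz continuity under a one-sided slope condition is proved in \cite{GT2}, for bounded $f$.

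The space $L^{N,1}$ is the borderline one already for the Poisson equation \cite{Ci}. Global gradient bounds on convex sets with such data are due to Cianchi and Maz'ya \cite{CM} for isotropic uniformly elliptic operators. They were extended by De Filippis and Piccinini \cite{DP} to a class of nonuniformly elliptic systems, and by Antonini and Cianchi \cite{AC} to operators built on a uniformly convex norm. These results concern homogeneous boundary conditions, use an upper bound on the ellipticity ratio, and reach $L^{N,1}$ for $N\ge3$. For $N=2$ a strictly smaller space is used in \cite{AC}, and its optimality is left open there. When $\varphi=0$ and $D^2F\ge c\,|z|^{p-2}\,\Id$ with $p>1$, letting $K\to0$ in \eqref{est} gives
\[
\|\nabla u\|^{p-1}_{L^\infty(\Omega)}\le C(c,p)\,\|f\|_{L^{N,1}(\Omega)}\qquad\mbox{for every }N\ge2.
\]
So $L^{2,1}$ suffices for the Dirichlet problem on convex planar sets. For interior estimates with Lorentz data we refer to \cite{KM}, and to \cite{BM,BS} in the nonuniformly elliptic case; these need bounds on $F$ from above. Interior estimates for orthotropic problems can be found in \cite{BB2,BBLV,De}. Interior results require no boundary condition and do not follow from ours.

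Several of our tools are borrowed. The chain $\{u_k\}$ comes from an $L^1$ penalization, a device used by De Filippis, Kuusi and Mingione \cite{DKM} in nonlinear Calder\'on--Zygmund theory; a linear counterpart is partial balayage, see for instance \cite{SS}. Section \ref{sec:3} is a variant of the doubling of variables of Ishii and Lions \cite{IL}. The level set argument for difference quotients in Lemma \ref{lm:small} is adapted from \cite{St} and \cite{BB}. The new point is the estimate of the increment of the slope in terms of the measure of the set where two solutions differ (Proposition \ref{prop:step}).

\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation and two $L^\infty$ estimates. In Section \ref{sec:3} we turn $L^\infty$ estimates into bounds on the slope. The a priori estimate is proved in Section \ref{sec:4} and the Main Theorem in Section \ref{sec:5}. In Section \ref{sec:6} we prove Theorem \ref{teo:rankone} and treat nonlinear lower order terms. The counterexamples are in Appendix \ref{sec:A}.

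\section{Preliminaries}\label{sec:2}

From now on $\Omega$, $\varphi$ and $K$ are as in the Main Theorem. If $f\in L^N(\Omega)$, then $\mathcal F$ is well defined on $W^{1,1}(\Omega)$ with values in $(-\infty,+\infty]$, since $F$ has an affine minorant. For $y\in\partial\Omega$ we fix a unit vector $\nu_y$ such that
\[
d_y(x):=\langle\nu_y,x-y\rangle>0\qquad\mbox{for all }x\in\Omega.
\]

\subsection{Regular Lagrangians}
We call $F$ {\it regular} if it is smooth and $c\,\Id\le D^2F\le c^{-1}\,\Id$ on $\R^N$ for some $c>0$. Our estimates will not depend on $c$. For regular $F$ and $g\in L^\infty(\Omega)$, the {\it solution with source $g$} is the unique $U\in\varphi+W^{1,2}_0(\Omega)$ such that
\begin{equation}\label{EL}
\int_\Omega\langle\nabla F(\nabla U),\nabla\eta\rangle\,dx+\int_\Omega g\,\eta\,dx=0\qquad\mbox{for all }\eta\in W^{1,2}_0(\Omega).
\end{equation}
Each solution, and each difference of two solutions, solves a linear uniformly elliptic equation in divergence form. Hence $U\in C(\overline\Omega)$ with $U=\varphi$ on $\partial\Omega$, and the solutions converge uniformly when the sources converge in $L^N(\Omega)$; see \cite[Theorems 8.29 and 8.16]{GiTr}. If $g$ is smooth, classical interior regularity gives $U\in C^2(\Omega)$ and $\mathrm{tr}\,(D^2F(\nabla U)\,D^2U)=g$.

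\subsection{Functions with bounded slope}
Let $H:\R^N\to\R$ be convex, with $H(z)\ge|z|$, and of class $C^1$ outside the set of its minimum points. For the Main Theorem only $H(z)=|z|$ is needed. For $t\ge\min H$ we set
\[
C_t=\{H\le t\},\qquad h_t(z)=\max_{p\in C_t}\,\langle p,z\rangle.
\]
The function $t\mapsto h_t(z)$ is nondecreasing, concave and upper semicontinuous. It follows that $h_t(z)$ is continuous in $(t,z)$.

\begin{definition}
A function $v\in C(\overline\Omega)$ with $v=\varphi$ on $\partial\Omega$ belongs to $\K_H(t)$ if:
\begin{itemize}
\item[(a)] $v(x)-v(y)\le h_t(x-y)$ for all $x,y\in\overline\Omega$;
\item[(b)] for every $y\in\partial\Omega$ there are $\zeta^\pm\in C_t$ such that
\[
\varphi(y)+\langle\zeta^-,x-y\rangle\le v(x)\le\varphi(y)+\langle\zeta^+,x-y\rangle,\qquad x\in\overline\Omega.
\]
\end{itemize}
When $H(z)=|z|$ we simply write $\K(t)$.
\end{definition}

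Since $\Omega$ is convex, (a) means that $v$ is Lipschitz and $\nabla v\in C_t$ almost everywhere. In particular $|\nabla v|\le t$. The classes $\K_H(t)$ increase with $t$. By compactness of $C_t$, they are closed under uniform convergence and $\K_H(t)=\bigcap_{s>t}\K_H(s)$.

The class $\K(K)$ is not empty, because it contains
\[
\varphi^+(x)=\inf_{y\in\partial\Omega}\big[\varphi(y)+\langle\zeta_y^+,x-y\rangle\big].
\]
Indeed, $\varphi^+$ is $K$-Lipschitz and equals $\varphi$ on $\partial\Omega$. The upper bound in (b) is clear, and the lower bound extends from $\partial\Omega$ to $\Omega$ by concavity.

\subsection{Two $L^\infty$ estimates}
The Sobolev inequality $\|\eta\|_{L^{N/(N-1)}}\le\|\nabla\eta\|_{L^1}$ and H\"older's inequality give
\begin{equation}\label{sob}
\int_\Omega|\eta|\,dx\le|\{\eta\ne0\}|^{\frac1N}\int_\Omega|\nabla\eta|\,dx,\qquad\eta\in W^{1,1}_0(\Omega).
\end{equation}
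The first lemma is classical.

\begin{lm}\label{lm:level}
Let $w\in L^1(\Omega)$, $B>0$ and $k_0\in\R$. If
\[
\int_\Omega(w-k)_+\,dx\le B\,|\{w>k\}|^{1+\frac1N}\qquad\mbox{for a.e. }k>k_0,
\]
then $w\le k_0+(N+1)\,B\,|\{w>k_0\}|^{1/N}$ almost everywhere.
\end{lm}
\begin{proof}
Call $\chi(k)$ the left-hand side. It is a Lipschitz function with $\chi'(k)=-|\{w>k\}|$ almost everywhere. As long as $\chi>0$, the assumption gives
\[
\big(\chi^{\frac1{N+1}}\big)'\le-\frac{1}{N+1}\,B^{-\frac N{N+1}}.
\]
We conclude by integrating from $k_0$ and using $\chi(k_0)\le B\,|\{w>k_0\}|^{1+1/N}$.
\end{proof}

\begin{lm}\label{lm:comp}
Let $F$ be regular and $\lambda,r,b>0$. Let $U,V\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ satisfy equations of the form \eqref{EL}, with sources bounded by $\lambda$ in absolute value. Suppose that $U\le V$ on $\partial\Omega$, that $|\{U>V\}|\le r^N$ and that
\[
\langle\nabla F(\nabla U)-\nabla F(\nabla V),\nabla U-\nabla V\rangle\ge4\,\lambda\,r\,|\nabla U-\nabla V|
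\]
almost everywhere on $\{|\nabla U-\nabla V|\ge b\}$. Then $U\le V+2\,(N+1)\,b\,r$.
\end{lm}
\begin{proof}
Let $w=U-V$ and $k>0$. We test both equations with $(w-k)_+$. By monotonicity of $\nabla F$ and \eqref{sob},
\[
4\lambda r\int_{\{w>k\}}(|\nabla w|-b)\,dx\le2\lambda\int_\Omega(w-k)_+\,dx\le2\lambda r\int_{\{w>k\}}|\nabla w|\,dx.
\]
Thus $\int_{\{w>k\}}|\nabla w|\,dx\le2b\,|\{w>k\}|$. By \eqref{sob} again, Lemma \ref{lm:level} applies with $B=2b$ and $k_0=0$.
\end{proof}

\section{From uniform estimates to slope estimates}\label{sec:3}

In this section $F$ is regular, $H$ is as in Section \ref{sec:2}, and $U$ is the solution with a source $g$ such that $|g|\le\lambda$, where $\lambda>0$. We fix $\min H\le L<T$, a continuous function $\gamma:[L,T]\to(0,+\infty)$ and $\delta\ge0$ such that
\begin{equation}\label{hyp1}
D^2F\ge\gamma(H)\,\nabla H\otimes\nabla H\qquad\mbox{in }\{L<H<T\},
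\end{equation}
\begin{equation}\label{hyp2}
\lambda\,\delta<\int_L^T(t-L)\,\gamma(t)\,dt.
\end{equation}

\begin{prop}\label{prop:two}
If $\|U-v\|_{L^\infty(\Omega)}\le\delta$ for some $v\in\K_H(L)$, then $U\in\K_H(T)$.
\end{prop}

The proof uses the function
\[
\Theta(t)=\frac1\lambda\int_t^T(s-t)\,\gamma(s)\,ds,\qquad t\in[L,T],
\]
which satisfies
\[
\Theta\ge0,\qquad\Theta(L)>\delta,\qquad\Theta(T)=\Theta'(T)=0,\qquad\Theta''=\gamma/\lambda.
\]
We begin at the boundary.

\begin{lm}\label{lm:bdry}
Let $y\in\partial\Omega$, $\zeta\in C_L$ and $\ell(x)=\varphi(y)+\langle\zeta,x-y\rangle$. Suppose that $\varphi\le\ell$ on $\partial\Omega$ and $U\le\ell+\delta$ in $\Omega$. Then for every $t\in[L,T]$ there is $\zeta_t\in C_t$ such that
\[
U(x)\le\varphi(y)+\langle\zeta_t,x-y\rangle+\Theta(t),\qquad x\in\overline\Omega.
\]
The symmetric statement holds for lower bounds.
\end{lm}
\begin{proof}
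We may assume that $g$ is smooth and $|g|<\lambda$. Indeed, $g$ is a limit in $L^N(\Omega)$ of such sources, the corresponding solutions converge uniformly, and \eqref{hyp2} allows us to increase $\delta$ slightly.

Let $s(t)=\max\{s\ge0:\zeta+s\,\nu_y\in C_t\}$ and $\zeta_t=\zeta+s(t)\,\nu_y$, so that $H(\zeta_t)=t$. The function $s$ is nondecreasing, concave and upper semicontinuous, hence continuous. Suppose by contradiction that
\[
U(x)-\ell(x)-s(t)\,d_y(x)-\Theta(t)
\]
has a positive maximum on $\overline\Omega\times[L,T]$, attained at $(x,t)$. The assumptions give $x\in\Omega$ and $t>L$. Therefore $\nabla U(x)=\zeta_t$ and $X:=D^2U(x)\le0$.

Set $e=\nabla H(\zeta_t)$ and $\beta=\langle e,\nu_y\rangle$. By convexity $L\ge H(\zeta)\ge t-s(t)\,\beta$, so $\beta>0$. In the same way, $t+\tau\ge t+\beta\,(s(t+\tau)-s(t))$, that is,
\[
s(t+\tau)\le s(t)+\tau/\beta\qquad\mbox{whenever }t+\tau\in[L,T].
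\]
For these $\tau$ and for small $a$, the function
\[
Q(a,\tau)=(U-\ell)(x+a\,e)-\big(s(t)+\tau/\beta\big)\big(d_y(x)+a\,\beta\big)-\Theta(t+\tau)
\]
is thus maximal at $(0,0)$. If $t=T$, then $Q_\tau(0,0)=-d_y(x)/\beta<0$, which is impossible because negative $\tau$ are admissible. So $L<t<T$, and
\[
D^2Q(0,0)=\begin{pmatrix}\langle Xe,e\rangle&-1\\-1&-\gamma(t)/\lambda\end{pmatrix}\le0.
\]
The determinant is nonnegative, which gives $\gamma(t)\langle Xe,e\rangle\le-\lambda$. From $X\le0$ and \eqref{hyp1} we get
\[
g(x)=\mathrm{tr}\,(D^2F(\zeta_t)\,X)\le\gamma(t)\,\langle Xe,e\rangle\le-\lambda,
\]
a contradiction. For lower bounds, apply this to $-U$, $-\varphi$, $F(-z)$ and $H(-z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
As before, we assume that $g$ is smooth and $|g|<\lambda$. Lemma \ref{lm:bdry} applies from both sides at every boundary point, with the affine functions given by property (b) of $v$. Taking $t=T$ gives property (b) for $U$. The lemma also shows that
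\[
W(x,y,t):=U(x)-U(y)-h_t(x-y)-2\,\Theta(t)
\]
is nonpositive whenever $x$ or $y$ is on $\partial\Omega$. Property (a) will follow, again with $t=T$, if we prove that $W\le0$ on $\overline\Omega\times\overline\Omega\times[L,T]$.

Suppose that $W$ has a positive maximum at $(x,y,t)$. Then $x,y\in\Omega$ and $x\ne y$. Moreover $t>L$, since $W(\cdot,\cdot,L)\le2\delta-2\Theta(L)<0$. By translating $x$ and $y$ together, we find
\[
\nabla U(x)=\nabla U(y)=:p,\qquad Z:=D^2U(y)-D^2U(x)\ge0.
\]
By moving $x$ alone, we find $p\in\partial h_t(x-y)$. This means that $p\in C_t$ and that $x-y$ is an outer normal to $C_t$ at $p$. Hence $H(p)=t$ and $x-y=\alpha\,e$, with $e=\nabla H(p)$ and $\alpha>0$.

For $p'\in C_{t+\tau}$ we have $\langle p'-p,e\rangle\le H(p')-t\le\tau$. Thus $h_{t+\tau}(e)\le\langle p,e\rangle+\tau$, with equality for $\tau=0$. For $t+\tau\in[L,T]$ and small $a$, the function
\[
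Q(a,\tau)=U(x+a\,e)-U(y-a\,e)-(\alpha+2a)\big(\langle p,e\rangle+\tau\big)-2\,\Theta(t+\tau)
\]
is then bounded above by $W(x+ae,y-ae,t+\tau)$, and is maximal at $(0,0)$. The case $t=T$ is excluded, since it gives $Q_\tau(0,0)=-\alpha<0$. Therefore
\[
D^2Q(0,0)=\begin{pmatrix}-\langle Ze,e\rangle&-2\\-2&-2\gamma(t)/\lambda\end{pmatrix}\le0,
\]
and so $\gamma(t)\langle Ze,e\rangle\ge2\lambda$. By \eqref{hyp1},
\[
g(y)-g(x)=\mathrm{tr}\,(D^2F(p)\,Z)\ge\gamma(t)\,\langle Ze,e\rangle\ge2\lambda.
\]
This contradicts $|g|<\lambda$.
\end{proof}

\section{A weaker result: the case of regular Lagrangians}\label{sec:4}

Throughout this section $F$ is regular and $H(z)=|z|$. We introduce the positive continuous functions
\[
m(t)=\min_{|z|=t,\ |\xi|=1}\langle D^2F(z)\,\xi,\xi\rangle,\qquad m_*(t)=\min_{[2t/3,\,3t/2]}m.
\]

\begin{teo}\label{teo:apriori}
Let $u$ be the solution with source $f\in L^\infty(\Omega)$. Then $u\in\K(L)$ for some $L\ge K$ such that
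\[
\int_K^Lm_*(t)\,dt\le1728\,\|f\|_{L^{N,1}(\Omega)}.
\]
\end{teo}

\subsection{Step 0: a chain of solutions}
Let $u_0$ be the solution with source $0$. We apply Proposition \ref{prop:two} with $v=\varphi^+$, $L=K$, $\gamma=m$ and $\lambda$ as small as we like. This gives $u_0\in\K(T)$ for all $T>K$, hence
\begin{equation}\label{u0}
u_0\in\K(K).
\end{equation}
This settles the case $f\equiv0$, which we now exclude. Let $f^{**}(s)=s^{-1}\int_0^sf^*$, with $f^*=0$ beyond $|\Omega|$. This function is nonincreasing, and $\int_E|f|\,dx\le|E|\,f^{**}(|E|)$ for every set $E\subset\Omega$ of positive measure. We define
\begin{equation}\label{rk}
\rho_k=2^{-k}\,|\Omega|^{\frac1N},\qquad r_k=3\,\rho_k,\qquad\lambda_k=2\,f^{**}(\rho_k^N).
\end{equation}
By monotonicity and Fubini's theorem,
\begin{equation}\label{sum}
\sum_{k\ge1}\lambda_k\,r_k\le12\int_0^{+\infty}f^{**}(\rho^N)\,d\rho=\frac{12}{N-1}\,\|f\|_{L^{N,1}(\Omega)}.
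\end{equation}

\begin{lm}\label{lm:chain}
There are solutions $u_1,u_2,\dots$ such that, for every $k\ge1$, the sources of $u_{k-1}$ and $u_k$ are bounded by $\lambda_k$ and
\[
|\{u_k\ne u_{k-1}\}|\le r_k^N.
\]
Moreover, $u_k=u$ for all large $k$.
\end{lm}
\begin{proof}
For $k\ge1$, let $u_k$ be the minimizer in $\varphi+W^{1,2}_0(\Omega)$ of
\[
v\mapsto\int_\Omega F(\nabla v)\,dx+\lambda_k\int_\Omega|v-u|\,dx.
\]
Both terms are convex and continuous on $W^{1,2}(\Omega)$. By the sum rule for subdifferentials, $u_k$ is the solution with a source $g_k$ such that $|g_k|\le\lambda_k$ and
\[
g_k=\lambda_k\,\mathrm{sign}(u_k-u)\qquad\mbox{on }E_k:=\{u_k\ne u\}.
\]
We test the equations of $u_k$ and $u$ with $\eta=\max\{-1,\min\{1,(u_k-u)/\varepsilon\}\}$. Monotonicity of $\nabla F$ gives $\int_\Omega(g_k-f)\,\eta\,dx\le0$. As $\varepsilon\to0$, we obtain
\begin{equation}\label{Ek}
\lambda_k\,|E_k|\le\int_{E_k}|f|\,dx.
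\end{equation}
If $|E_k|>\rho_k^N$, this would give $\lambda_k\le f^{**}(\rho_k^N)=\lambda_k/2$. Hence $|E_k|\le\rho_k^N$, and this bound is trivially true for $E_0=\{u_0\ne u\}$ as well. Consequently
\[
|\{u_k\ne u_{k-1}\}|\le(1+2^N)\,\rho_k^N\le r_k^N.
\]
Finally, the sequence $\lambda_k$ is nondecreasing and tends to $2\|f\|_{L^\infty(\Omega)}$. So \eqref{Ek} forces $|E_k|=0$ for large $k$.
\end{proof}

In the next two steps we study one link of the chain. We take $\lambda,r>0$, $L\ge K$ and two solutions $v,U$ with sources bounded by $\lambda$, such that
\begin{equation}\label{link}
v\in\K(L),\qquad|\{U\ne v\}|\le r^N.
\end{equation}

\subsection{Step 1: large increments of the slope}

\begin{lm}\label{lm:large}
There is a smallest $T\ge L$ such that $U\in\K(T)$. If $T\ge5L/4$, then
\[
\int_{5L/4}^Tm\,dt\le24\,(N+1)\,\lambda\,r.
\]
\end{lm}
\begin{proof}
Since $m$ is bounded away from zero, we can define $5L/4<S<T'$ by
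\[
\int_{5L/4}^Sm\,dt=4\,\lambda\,r,\qquad\int_S^{T'}m\,dt=20\,(N+1)\,\lambda\,r.
\]
Let $|z|\le L$, $|z'|\ge S$ and $\omega=(z'-z)/|z'-z|$. The map $s\mapsto|z+s\,\omega|$ is $1$-Lipschitz, hence
\[
\langle\nabla F(z')-\nabla F(z),\omega\rangle\ge\int_0^{|z'-z|}m(|z+s\,\omega|)\,ds\ge\int_L^Sm\,dt\ge4\,\lambda\,r.
\]
Where $|\nabla U-\nabla v|\ge2S$, we have $|\nabla U|\ge S$. We can thus apply Lemma \ref{lm:comp} with $b=2S$ to the pairs $(U,v)$ and $(v,U)$, and get
\[
\|U-v\|_{L^\infty(\Omega)}\le\delta:=4\,(N+1)\,S\,r.
\]
As $S-L\ge S/5$, we have
\[
\int_L^{T'}(t-L)\,m(t)\,dt>\frac S5\cdot20\,(N+1)\,\lambda\,r=\lambda\,\delta.
\]
Proposition \ref{prop:two} with $\gamma=m$ gives $U\in\K(T')$. So $T$ exists and $T\le T'$, which implies the estimate.
\end{proof}

\subsection{Step 2: small increments of the slope}

\begin{lm}\label{lm:small}
Let $T$ be as in Lemma \ref{lm:large} and $\mu=\min_{[L,T]}m$. Then
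\[
\mu\,(T-L)\le16\,(N+1)\,\lambda\,r.
\]
\end{lm}
\begin{proof}
Set $b=(T-L)/4$ and suppose on the contrary that
\begin{equation}\label{absurd}
\mu\,b>4\,(N+1)\,\lambda\,r.
\end{equation}
We will show that $U\in\K(L+3b)$, against the minimality of $T$.

\vskip.2cm\noindent
{\it Boundary estimate.} Let $y\in\partial\Omega$ and let $\zeta^+$ be given by property (b) of $v$. We choose $s\ge0$ so that $p=\zeta^++s\,\nu_y$ has norm $L+b$, and we set $\ell(x)=\varphi(y)+\langle p,x-y\rangle$. Then $\ell\ge v$ on $\overline\Omega$, so $|\{U>\ell\}|\le r^N$. The ball with center $p$ and radius $b$ lies in $\{L\le|z|\le T\}$. Hence
\[
\langle\nabla F(z)-\nabla F(p),z-p\rangle\ge\mu\,b\,|z-p|\ge4\,\lambda\,r\,|z-p|\qquad\mbox{if }|z-p|\ge b.
\]
Lemma \ref{lm:comp} with $V=\ell$ yields $U\le\ell+\delta$, where $\delta=2(N+1)\,b\,r$. By \eqref{absurd}, $\lambda\delta<\mu b^2/2$. Thus Lemma \ref{lm:bdry} applies on the interval $[L+b,L+2b]$, with $\gamma\equiv\mu$. The same argument works from below, so $U$ has property (b) with $t=L_1:=L+2b$. In particular,
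\begin{equation}\label{bd}
|U(x)-U(y)|\le L_1\,|x-y|\qquad\mbox{for }x\in\overline\Omega,\ y\in\partial\Omega.
\end{equation}

\vskip.2cm\noindent
{\it Interior estimate.} Fix a unit vector $e$ and a level $k>L_1$ such that $|\{\partial_eU=k\}|=0$. For small $h>0$, let
\[
w_h(x)=\left(\frac{U(x+h\,e)-U(x)}h-k\right)_+,\qquad x\in\Omega_h:=\Omega\cap(\Omega-h\,e).
\]
This function is Lipschitz, and by \eqref{bd} it has compact support in $\Omega_h$. We extend it by zero. Let $a_h(x)$ be the smallest eigenvalue of
\[
\int_0^1D^2F\big((1-s)\,\nabla U(x)+s\,\nabla U(x+h\,e)\big)\,ds.
\]
We use $\eta=(w_h(\cdot-h\,e)-w_h)/h$ in \eqref{EL}. Since $\|\eta\|_{L^1}\le\|\nabla w_h\|_{L^1}$, we obtain
\[
\int_{\Omega_h}a_h\,|\nabla w_h|^2\,dx\le\lambda\int_{\Omega_h}|\nabla w_h|\,dx.
\]
By the Cauchy--Schwarz inequality, $\int|\nabla w_h|\,dx\le\lambda\int_{\{w_h>0\}}a_h^{-1}\,dx$. Then \eqref{sob} gives
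\[
\int_\Omega w_h\,dx\le\lambda\,|\{w_h>0\}|^{\frac1N}\int_{\{w_h>0\}}\frac{dx}{a_h}.
\]
We let $h\to0$ along a sequence such that $\nabla U(\cdot+h\,e)\to\nabla U$ almost everywhere. The indicator function of $\{w_h>0\}$ converges almost everywhere to that of $\{\partial_eU>k\}$. On the latter set $L<|\nabla U|\le T$, so that $\lim a_h\ge\mu$ there. The functions $w_h$ and $1/a_h$ are uniformly bounded, and dominated convergence gives
\[
\int_\Omega(\partial_eU-k)_+\,dx\le\frac\lambda\mu\,|\{\partial_eU>k\}|^{1+\frac1N}.
\]
Now $\nabla U=\nabla v$ almost everywhere on $\{U=v\}$, so $|\{\partial_eU>L_1\}|\le r^N$. By Lemma \ref{lm:level} and \eqref{absurd},
\[
\partial_eU\le L_1+(N+1)\,\frac{\lambda\,r}\mu\le L+3b.
\]
Since $e$ is arbitrary, $U\in\K(L+3b)$.
\end{proof}

\subsection{Step 3: conclusion}
The two lemmas combine into an estimate that can be summed along the chain.

\begin{prop}\label{prop:step}
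Let $v,U$ be solutions with sources bounded by $\lambda$ which satisfy \eqref{link}. Then $U\in\K(T)$ for some $T\ge L$ with
\[
\int_L^Tm_*\,dt\le48\,(N+1)\,\lambda\,r.
\]
\end{prop}
\begin{proof}
Let $T$ be as in Lemma \ref{lm:large}. If $T\le3L/2$, then $[L,T]\subset[2t/3,3t/2]$ for every $t\in[L,T]$. So $m_*\le\mu$ on $[L,T]$ and Lemma \ref{lm:small} gives the result. If $T>3L/2$, we use $m_*(t)\le m(t+L/4)$ on $[L,5L/4]$ and $m_*\le m$ on $[5L/4,T]$. This gives
\[
\int_L^Tm_*\,dt\le2\int_{5L/4}^Tm\,dt,
\]
and we conclude by Lemma \ref{lm:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:apriori}]
Starting from \eqref{u0}, we apply Proposition \ref{prop:step} to the successive pairs $(u_{k-1},u_k)$ of Lemma \ref{lm:chain}. We get $K=L_0\le L_1\le\dots$ with $u_k\in\K(L_k)$ and, by \eqref{sum},
\[
\int_K^{L_k}m_*\,dt\le48\,(N+1)\sum_{j=1}^k\lambda_j\,r_j\le576\,\frac{N+1}{N-1}\,\|f\|_{L^{N,1}(\Omega)}.
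\]
It remains to observe that $(N+1)/(N-1)\le3$ and that $u_k=u$ for large $k$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:5}

\subsection{Step 1: approximation}
Let $F:\R^N\to\R$ be convex, $f\in L^N(\Omega)$ and $R_0>0$. The function
\[
\widetilde F(z)=\sup\big\{F(p)+\langle\zeta,z-p\rangle\,:\,|p|\le R_0+1,\ \zeta\in\partial F(p)\big\}
\]
is convex, globally Lipschitz and equal to $F$ on $B_{R_0+1}$. We take even nonnegative mollifiers $\kappa_n$ supported in $B_{1/n}$, and set
\begin{equation}\label{Fn}
F_n(z)=(\widetilde F*\kappa_n)(z)+\frac{|z|^2}{2n},\qquad f_n=\max\{-n,\min\{n,f\}\}.
\end{equation}
Each $F_n$ is regular, and $F_n\to F$ uniformly on $B_{R_0}$. We call $v_n$ the solution for the Lagrangian $F_n$ with source $f_n$.

\begin{lm}\label{lm:limit}
If $\limsup_{n\to\infty}\|\nabla v_n\|_{L^\infty(\Omega)}<R_0$, then a subsequence of $\{v_n\}$ converges uniformly to a solution of \eqref{P}.
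\end{lm}
\begin{proof}
Along a subsequence, $v_n$ converges uniformly and weakly-$*$ in $W^{1,\infty}(\Omega)$ to a function $u$ with $u=\varphi$ on $\partial\Omega$ and $\|\nabla u\|_{L^\infty(\Omega)}<R_0$. We can also assume that the bounded fields $\sigma_n=\nabla F_n(\nabla v_n)$ converge weakly-$*$ to some $\sigma\in L^\infty(\Omega;\R^N)$. Then
\begin{equation}\label{sigma}
\int_\Omega\big[\langle\sigma,\nabla\eta\rangle+f\,\eta\big]\,dx=0
\end{equation}
for $\eta\in C^\infty_0(\Omega)$. By density and the Sobolev inequality, this holds for all $\eta\in W^{1,1}_0(\Omega)$. Moreover,
\[
\int_\Omega\langle\sigma_n,\nabla u-\nabla v_n\rangle\,dx=-\int_\Omega f_n\,(u-v_n)\,dx\longrightarrow0.
\]
For every measurable $Z:\Omega\to B_{R_0}$, convexity gives
\[
\int_\Omega F_n(Z)\,dx\ge\int_\Omega\big[F_n(\nabla v_n)+\langle\sigma_n,Z-\nabla u\rangle+\langle\sigma_n,\nabla u-\nabla v_n\rangle\big]\,dx.
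\]
By uniform convergence of $F_n$ and weak lower semicontinuity, we deduce
\[
\int_\Omega\big[F(Z)-F(\nabla u)-\langle\sigma,Z-\nabla u\rangle\big]\,dx\ge0.
\]
We choose $Z$ constant on an arbitrary measurable set and equal to $\nabla u$ elsewhere. It follows that, for almost every $x$, the convex function $z\mapsto F(z)-\langle\sigma(x),z\rangle$ has a local minimum at $\nabla u(x)$. In other words, $\sigma\in\partial F(\nabla u)$ almost everywhere. Together with \eqref{sigma}, this gives $\mathcal F(u+\eta)\ge\mathcal F(u)$ for all $\eta\in W^{1,1}_0(\Omega)$.
\end{proof}

\subsection{Step 2: existence of a Lipschitz solution}
Assume \eqref{small}, which follows from \eqref{div}, and define
\[
\mathcal L=\max\left\{t\ge K\,:\,\int_K^t\Phi_F\,ds\le C_0\,\|f\|_{L^{N,1}(\Omega)}\right\}<+\infty.
\]
We use \eqref{Fn} with $R_0=2(\mathcal L+1)$, and call $m_{*,n}$ the function $m_*$ associated with $F_n$. Let $n>6/K$ and $t\in[K,\mathcal L+1]$. The $(1/n)$-neighborhood of $\{2t/3\le|z|\le3t/2\}$ is contained in $\{t/2<|z|<2t\}$, where $\widetilde F=F$. Hence
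\[
m_{*,n}\ge\Phi_F\qquad\mbox{on }[K,\mathcal L+1].
\]
Since $|f_n|\le|f|$, Theorem \ref{teo:apriori} and the definition of $\mathcal L$ give $v_n\in\K(\mathcal L)$. By Lemma \ref{lm:limit}, problem \eqref{P} has a solution $u$ with $|\nabla u|\le\mathcal L$.

\subsection{Step 3: the other solutions}
Let $\widetilde u$ be any solution. Then $(u+\widetilde u)/2$ is a solution too, so $F$ is affine on the segment $[\nabla u(x),\nabla\widetilde u(x)]$ for almost every $x$. Suppose that $|\nabla\widetilde u(x)|>\mathcal L\ge|\nabla u(x)|$ at such a point. By maximality of $\mathcal L$, there is $t\in(\mathcal L,|\nabla\widetilde u(x)|)$ with $\Phi_F(t)>0$. The segment crosses the sphere $\{|z|=t\}$, near which $F$ is strictly convex, and this is impossible. Hence $|\nabla\widetilde u|\le\mathcal L$ almost everywhere, which is \eqref{est}. The Main Theorem is proved. \qed

\section{More general Lagrangians}\label{sec:6}

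\subsection{Convexity in one direction}

\begin{proof}[Proof of Theorem \ref{teo:rankone}]
Let $\widetilde\gamma(t)=\min\{\gamma(t)/2,1/t\}$, which is nonincreasing, and let $\Gamma$ be a primitive of $\widetilde\gamma$. We have $\Gamma(+\infty)=+\infty$. Indeed, either $\widetilde\gamma=\gamma/2$ near infinity, or there are arbitrarily large $t$ with $\widetilde\gamma(t)=1/t$, and then $\Gamma(t)-\Gamma(t/2)\ge1/2$.

With the notation \eqref{rk}, H\"older's inequality gives $\lambda_kr_k\le6\,\rho_k^{1-N/q}\,\|f\|_{L^q(\Omega)}$, which decays geometrically. We fix $L_0>1+\max\{R,\max_{\overline{B_K}}H\}$ and define $M\in[2L_0,+\infty)$ by
\begin{equation}\label{M}
\Gamma(M)=\Gamma(2L_0)+\sum_{k\ge1}\Big[16\,\lambda_kr_k+(8N+10)\sqrt{\lambda_kr_k}\,\Big].
\end{equation}
We use \eqref{Fn} with $R_0=4M$, and set $H_n=H*\kappa_n$. By Jensen's inequality, $H_n\ge H\ge|z|$ and $(\nabla H\otimes\nabla H)*\kappa_n\ge\nabla H_n\otimes\nabla H_n$. We mollify \eqref{rankone} and use the continuity of $H$ and $\gamma$. For large $n$ we get $H_n\le L_0$ on $\overline{B_K}$ and
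\begin{equation}\label{rankn}
D^2F_n\ge\widetilde\gamma(H_n)\,\nabla H_n\otimes\nabla H_n\qquad\mbox{in }\{L_0\le H_n\le3M\}.
\end{equation}

\vskip.2cm\noindent
{\it Part I: a monotonicity inequality.} Let $L\ge L_0$ and $2L<S\le3M$. Let $H_n(z)\le L$, $|z'|\ge S$ and $\omega=(z'-z)/|z'-z|$. The convex function $\psi(s)=H_n(z+s\,\omega)$ takes all the values in $[2L,S]$ for $0\le s\le|z'-z|$. When $\psi(s)\ge2L$, we have $s\le\psi(s)+L$, and so $\psi'(s)\ge(\psi(s)-L)/s\ge1/4$. By \eqref{rankn},
\begin{equation}\label{cross}
\langle\nabla F_n(z')-\nabla F_n(z),\omega\rangle\ge\int_{\{s>0\,:\,2L\le\psi\le S\}}\widetilde\gamma(\psi)\,|\psi'|^2\,ds\ge\frac{\Gamma(S)-\Gamma(2L)}4.
\end{equation}

\vskip.2cm\noindent
{\it Part II: one link of the chain.} Let $v,U$ be solutions for $F_n$ with sources bounded by $\lambda$. Suppose that $v\in\K_{H_n}(L)$ with $L\ge L_0$, and that $|\{U\ne v\}|\le r^N$. We set $\varepsilon=\lambda r$ and define $S$, $T_1$ and $T$ by
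\[
\Gamma(S)=\Gamma(2L)+16\,\varepsilon,\qquad T_1=L+\sqrt\varepsilon\,S,\qquad\Gamma(T)=\Gamma(T_1)+4\,(N+1)\sqrt\varepsilon.
\]
From $2T_1\le(1+2\sqrt\varepsilon)\,S$ and $\widetilde\gamma(t)\le1/t$ we get $\Gamma(2T_1)\le\Gamma(S)+2\sqrt\varepsilon$. Since $\widetilde\gamma$ is nonincreasing, $\Gamma(2T)-\Gamma(2T_1)\le2\,(\Gamma(T)-\Gamma(T_1))$. Hence
\begin{equation}\label{incr}
\max\{\Gamma(S),\Gamma(2T)\}\le\Gamma(2L)+16\,\varepsilon+(8N+10)\sqrt\varepsilon.
\end{equation}
Assume that the right-hand side is at most $\Gamma(M)$, so that $S\le M$ and $2T\le M$. Then \eqref{cross} and Lemma \ref{lm:comp} with $b=2S$ give $\|U-v\|_{L^\infty(\Omega)}\le\delta:=4(N+1)\,S\,r$. Moreover,
\[
\int_L^T(t-L)\,\widetilde\gamma(t)\,dt>(T_1-L)\,\big(\Gamma(T)-\Gamma(T_1)\big)=\lambda\,\delta.
\]
By Proposition \ref{prop:two}, $U\in\K_{H_n}(T)$.

\vskip.2cm\noindent
{\it Part III: conclusion.} We apply Part II along the chain of Lemma \ref{lm:chain} for $F_n$ and $f_n$, starting from $u_0\in\K(K)\subset\K_{H_n}(L_0)$. (If $f\equiv0$, then $v_n=u_0$.) The numbers $\lambda_k$ of $f_n$ do not exceed those of $f$. By \eqref{M} and induction, the right-hand side of \eqref{incr} is at most $\Gamma(M)$ at every step. Thus $v_n\in\K_{H_n}(M/2)$, and in particular $H(\nabla v_n)\le M/2$. Lemma \ref{lm:limit} gives a solution $u$ of \eqref{P}, and $H(\nabla u)\le M/2$ by convexity of $H$.

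Let $\widetilde u$ be another solution. As before, $F$ is affine on $[\nabla u(x),\nabla\widetilde u(x)]$ for almost every $x$. If $|\nabla\widetilde u(x)|>3M$, the relative interior of this segment contains points $z,z'$ with $H(z)<M$ and $3M<|z'|<4M$. The convex functions $F_n$ converge to an affine function on a slightly longer segment than $[z,z']$, so the left-hand side of \eqref{cross} tends to $0$. This contradicts \eqref{cross} with $L=M$ and $S=3M$. Therefore $|\nabla\widetilde u|\le3M$ almost everywhere.
\end{proof}

\subsection{Nonlinear lower order terms}
The regularity statements extend to terms $G(x,u)$ which need not be convex or differentiable in $u$.

\begin{prop}
Let $F:\R^N\to\R$ be convex, and let $G:\Omega\times\R\to\R$ be a Carath\'eodory function with $G(\cdot,0)\in L^1(\Omega)$ and
\[
|G(x,s)-G(x,s')|\le g(x)\,|s-s'|,\qquad\mbox{where }g\in L^N(\Omega).
\]
If $u$ minimizes $\int_\Omega[F(\nabla u)+G(x,u)]\,dx$ in $\varphi+W^{1,1}_0(\Omega)$, then $u$ solves \eqref{P} for some $f$ with $|f|\le g$. In particular, $u$ is Lipschitz if the pair $(F,g)$ satisfies the assumptions of the Main Theorem or of Theorem \ref{teo:rankone}.
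\end{prop}
\begin{proof}
The convex functional $J(\eta)=\int_\Omega[F(\nabla u+\nabla\eta)-F(\nabla u)]\,dx$ satisfies $J(0)=0$ and $J(\eta)\ge-\|g\,\eta\|_{L^1}$ on $W^{1,1}_0(\Omega)$. In $L^1(\Omega)\times\R$, the convex set
\[
\{(g\,\eta,t)\,:\,\eta\in W^{1,1}_0(\Omega),\ t\ge J(\eta)\}
\]
thus contains the origin and does not meet the open convex cone $\{(w,t):t<-\|w\|_{L^1}\}$. By the Hahn--Banach theorem, some functional $(w,t)\mapsto\int_\Omega\theta\,w\,dx+c\,t$, with $\theta\in L^\infty(\Omega)$, is nonnegative on the set and negative on the cone. The latter property gives $c>0$ and $|\theta|\le c$. The former says that $u$ solves \eqref{P} with $f=\theta\,g/c$.
\end{proof}

\appendix

\section{Optimality of the assumptions}\label{sec:A}

In all the examples $\varphi=0$.

\subsection{The source}
The optimality of $L^{N,1}$ for the Laplacian is known \cite{Ci}; we recall a short argument. Take $\Omega=B_1$, $F(z)=|z|^2/2$ and any $f_0\in L^N(\Omega)\setminus L^{N,1}(\Omega)$. The function
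\[
f(x)=-\mathrm{sign}(x_1)\,f_0^*(|B_1|\,|x|^N)
\]
has the same rearrangement as $f_0$. We test $\Delta u=f$ with $\eta_\varepsilon=x_1\,(\max\{|x|,\varepsilon\}^{-N}-1)$, which is harmonic off $\partial B_\varepsilon$. This gives
\[
\int_{B_1}|f|\,|\eta_\varepsilon|\,dx=\int_{B_1}\langle\nabla u,\nabla\eta_\varepsilon\rangle\,dx=\frac N{\varepsilon^N}\int_{B_\varepsilon}u_{x_1}\,dx.
\]
The left-hand side diverges as $\varepsilon\to0$, because $f_0\notin L^{N,1}(\Omega)$. So $\nabla u$ is unbounded.

\subsection{The modulus of convexity}
Let $\gamma$ be positive, continuous and nonincreasing on $[0,+\infty)$. We set
\[
A(t)=\int_0^t\gamma(s/2)\,ds,\qquad F(z)=\int_0^{|z|}A(t)\,dt.
\]
The eigenvalues of $D^2F(z)$ are $\gamma(|z|/2)$ and $A(|z|)/|z|\ge\gamma(|z|/2)$. Hence $\Phi_F=\gamma$. If $\gamma$ is integrable, then $F$ has linear growth. For a large constant $f$ the functional $\mathcal F$ is then unbounded from below, and \eqref{P} has no solution.

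If $\gamma$ is not integrable, take $\Omega=B_1$ and $f\equiv c>0$. The solution satisfies $A(|\nabla u|)=c\,|x|/N$, so that
\[
\int_0^{\|\nabla u\|_{L^\infty}}\Phi_F\,dt\ge\frac c{2N}=\frac{\|f\|_{L^{N,1}(B_1)}}{2\,N^2\,|B_1|^{1/N}}.
\]
Thus \eqref{est} is sharp for every such $\gamma$, up to a dimensional factor.

\subsection{Growth conditions cannot replace convexity}
We write $z=(z_1,z')\in\R\times\R^{N-1}$. Let $h:\R\to\R$ be the piecewise affine interpolation of $t^2/2$ at the integers. Then $h'=k+1/2$ on $(k,k+1)$ and $\partial h(k)=[k-1/2,k+1/2]$. The convex function
\[
F(z)=h(z_1)+\frac{|z'|^2}2
\]
satisfies $0\le F(z)-|z|^2/2\le1/8$.

\begin{prop}
Let $\Psi:[0,+\infty)\to[0,+\infty)$ be any nondecreasing function. There is $f\in L^{N+1}(\Omega)$ with $\int_\Omega\Psi(|f|)\,dx<+\infty$ such that \eqref{P}, with this $F$ and $\varphi=0$, has a unique solution, which is not Lipschitz.
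\end{prop}
\begin{proof}
We may assume $\Psi(t)\ge t^{N+1}$. A cylinder will be a product $I\times D$ of an open interval and an open ball of $\R^{N-1}$. We denote by $\nabla'$ and $\Delta'$ the gradient and the Laplacian in $x'$.

\vskip.2cm\noindent
{\it Part I: raising the slope by one.} Let $Q=I\times D$ and $\varepsilon>0$. We make the following choices, in this order.
\begin{itemize}
\item A function $a\in C_0^\infty(I)$ with $|a'|\le1$ and $a'=1$ on an open interval $I_1$, such that $\{a'>0\}$ and $\{a'<0\}$ have disjoint closures. Then $\chi_0\in C^\infty_0(I;[0,1])$, equal to $1$ on the first set and to $0$ on the second. We put $\Lambda=\|\chi_0'\|_{L^\infty}+2$.
\item Balls $D_2\Subset D_1\Subset D_0\Subset D$ with $|D_0|\le|D|/2$ and $|I\times D_0|\,\Psi(\Lambda)\le\varepsilon$. Then $\chi_i\in C_0^\infty(D_{i-1};[0,1])$, equal to $1$ on $D_i$, for $i=1,2$.
\item A number $\theta\in(0,1)$ with $\theta\,\|a\|_{L^\infty}\,(|\nabla'\chi_1|+|\Delta'\chi_1|)\le1$.
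\item A function $b\in C_0^\infty(I_1)$ with $-\theta\le b'\le1-\theta$ and $b'=1-\theta$ on an open interval $I_2$, such that $\|b\|_{L^\infty}\,(|\nabla'\chi_2|+|\Delta'\chi_2|)\le1$. The last condition holds if the support of $b$ is short enough.
\end{itemize}
We define $Q'=I_2\times D_2$ and
\[
w=\theta\,a(x_1)\,\chi_1(x')+b(x_1)\,\chi_2(x'),\qquad s=\chi_0(x_1)\,1_{D_0}(x'),\qquad g=s_{x_1}+\Delta'w.
\]
Then $|\nabla w|\le3$, $0\le s\le1$ and $|g|\le\Lambda\,1_{I\times D_0}$. On $Q'$ we have $\nabla w=e_1$, $s=1$ and $g=0$.

On $I_1\times D_1$ we have $w_{x_1}=\theta+b'\chi_2\in[0,1]$ and $s=1$. Elsewhere $w_{x_1}=\theta\,a'\chi_1$. Therefore $|w_{x_1}|\le1$ everywhere, $s=1$ on $\{w_{x_1}>0\}$ and $s=0$ on $\{w_{x_1}<0\}$. It follows that
\begin{equation}\label{incl}
k-\tfrac12+s\in\partial h(k+w_{x_1})\qquad\mbox{in }Q,\mbox{ for every integer }k.
\end{equation}

\vskip.2cm\noindent
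{\it Part II: iteration.} We start from a cylinder $Q_0\Subset\Omega$. Part I, applied to $Q_k$ with $\varepsilon=2^{-k}$, produces $w_k$, $s_k$, $g_k$ and $Q_{k+1}:=Q_k'$. We set
\[
u=\sum_{k\ge0}w_k,\qquad\sigma=\Big(-\frac12+\sum_{k\ge0}s_k,\ \nabla'u\Big),\qquad f=\sum_{k\ge0}g_k.
\]
Since $|Q_k|\le2^{-k}|Q_0|$, the first two series converge in $W^{1,2}_0(\Omega)$ and in $L^2(\Omega)$ respectively. Each $g_k$ vanishes outside $Q_k\setminus Q_{k+1}$. Hence $\int_\Omega\Psi(|f|)\,dx\le\Psi(0)\,|\Omega|+2$, and the third series converges in $L^{N+1}(\Omega)$. In particular $\mathrm{div}\,\sigma=f$ in the sense of distributions.

On $Q_k\setminus Q_{k+1}$ we have $u_{x_1}=k+(w_k)_{x_1}$ and $\sigma_1=k-1/2+s_k$. Outside $Q_0$ we have $\nabla u=0$ and $\sigma=-e_1/2$. By \eqref{incl}, $\sigma\in\partial F(\nabla u)$ almost everywhere. Every competitor with finite energy belongs to $W^{1,2}_0(\Omega)$, so $u$ solves \eqref{P}. By strict convexity of $F$ in $z'$, two solutions have the same gradient in $x'$, and thus coincide. Finally, $u_{x_1}\ge k-1$ on $Q_k\setminus Q_{k+1}$, which has positive measure for every $k$.
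\end{proof}

\end{document}
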